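\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EXP}{\operatorname{\textsf{\upshape E}}}
\newcommand{\PR}{\operatorname{\textsf{\upshape P}}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\lscr}{\mathscr L}
\newcommand{\sscr}{\mathscr S}
\newcommand{\one}{{\bf 1}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\mbox{}\hfill$\Box$\bigskip}

\begin{document}

\title{The maximality principle and the best constant \\
in the Burkholder--Davis--Gundy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For every $p>0$, we characterise the best constant $C_p$ in the inequality
$\EXP[\sup_t|M_t|^p]\le C\EXP[\langle M\rangle_\infty^{p/2}]$ for continuous
local martingales. The underlying optimal stopping problem is
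three-dimensional. We show that its free boundary solves an explicit scalar
Volterra equation, and that the maximality principle holds for this equation.
The inequality is true with constant $C$ if and only if the equation has a
solution that stays below the diagonal, and the maximal such solution is the
optimal boundary. For $C=C_p$, there is exactly one such solution. We also
identify stopping times that attain $C_p$ in the limit, and we prove that
$1.67<C_1<1.73$.
\\\\
{\em MSC2020 subject classification\/}: 60G40, 60G44, 60E15, 35R35, 45D05
\end{abstract}

\section{Introduction}

Sharp maximal inequalities are one of the main reasons for studying the optimal
stopping of a diffusion together with its running maximum. Examples can be found
in Dubins and Schwarz~\cite{DS88}, Jacka~\cite{J91}, Dubins, Shepp and
Shiryaev~\cite{DSS94}, Graversen and Peskir~\cite{GP98} and
Ob{\l}\'oj~\cite{O07}. In such problems, the free boundary typically solves a
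first-order ODE. Peskir~\cite{P98} proved that, when the cost of waiting depends
only on the position of the diffusion, the problem is solvable exactly when this
ODE has a maximal solution below the diagonal, and that this solution is the
optimal boundary. This is the {\em maximality principle\/}. It identifies a best
constant as the least value of a parameter for which such a solution exists.

Rodosthenous and Zervos~\cite{RZ25} have recently shown that the principle can
fail. In their example, the extremal solution to the ODE produces a candidate
value function that takes negative values, and the optimal boundary is a
different solution. The principle therefore has to be proved for each new class
of problems, and it is natural to ask how far it reaches.

The most widely used maximal inequality has so far remained outside its scope.
By the theorems of Burkholder and Gundy~\cite{BG70} and Davis~\cite{D70}, for
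every $p>0$ there is a constant $C$ such that
\begin{equation}
\EXP\Bigl[\sup_{t\ge0}|M_t|^p\Bigr]\le C\,\EXP\bigl[\langle M\rangle_\infty^{p/2}\bigr]
\label{BDG}
\end{equation}
for all continuous local martingales $M$ with $M_0=0$. We denote the least such
constant by $C_p$. Doob's inequality gives $C_2=4$. To the best of our knowledge,
$C_p$ has not been identified for any other $p$.

Several neighbouring problems have been solved. Davis~\cite{D76} found the best
constants when the supremum in (\ref{BDG}) is replaced by the terminal value. His
result, combined with L\'evy's identity, places $C_1$ between $1.30$ and $2.62$.
For the reverse of (\ref{BDG}) with $p=1$, Burkholder~\cite{B02} obtained the
best constant $\sqrt3$ for martingales with jumps (see also Beiglb\"ock and
Siorpaes~\cite{BS15}). The work closest to ours is by Schachermayer and
Stebegg~\cite{SS18}, who studied the reverse of (\ref{BDG}) for continuous
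martingales and $p<2$. They connected its best constant with the solvability of a
linear integro-differential equation and, relying in part on numerical evidence,
obtained the value $1.27267\ldots$ for $p=1$. In their problem, one stops only
when the process is at its maximum, so the free boundary reduces to a single
number. In the problem associated with (\ref{BDG}), one never stops at the
maximum, and an entire curve has to be found.

To describe this problem, let $X$ be a reflecting Brownian motion in $\bbr_+$
that starts from $x$ at time $t$, and let
$S_u=\max\{s,\max_{t\le q\le u}X_q\}$, for some $s\ge x$. Define
\begin{equation}
v(t,x,s)=\sup_\tau\EXP_{t,x,s}\bigl[S_\tau^p-C\tau^{p/2}\bigr],
\label{v}
\end{equation}
where the supremum is over all bounded stopping times $\tau\ge t$. By the
Dambis--Dubins--Schwarz theorem, (\ref{BDG}) holds if and only if $v(0,0,0)=0$.
Unless $p=2$, the cost of waiting depends on time, and the usual derivation of an
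ODE is not available. Scaling suggests a stopping rule of the form
$X_t\le\sqrt t\,H(S_t/\sqrt t)$, for some function $H$.

Let $G$ be the transition density of $X$ killed at $1$, namely,
\begin{equation}
G(t,x,y)=2\sum_{k=0}^\infty e^{-\lambda_k^2t/2}\cos(\lambda_kx)\cos(\lambda_ky),
\qquad\lambda_k=\bigl(k+\tfrac12\bigr)\pi ,
\label{G}
\end{equation}
for $t>0$ and $x,y\in[0,1]$. The equation that takes the place of the ODE is
\begin{equation}
C\int_0^sG\biggl(\frac1{u^2}-\frac1{s^2},\,\frac{H(s)}s,\,\frac{H(u)}u\biggr)
\frac{\di H(u)}{u^{p+1}}=1\quad\text{for all }s\text{ such that }H(s)>0 .
\label{V}
\end{equation}
We call a function $H:[0,\bar s[\,\to\bbr_+$ {\em admissible\/} if it is
continuous, increasing and not identically zero, it is locally Lipschitz on
$\{H>0\}$, and it {\em stays below the diagonal\/}, that is, $H(s)<s$ for $s>0$.
Its {\em starting point\/} is $a=\inf\{s\mid H(s)>0\}$. A {\em solution\/} is an
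admissible function satisfying (\ref{V}), and it is {\em global\/} if
$\bar s=\infty$. Our main result, which is contained in Theorems~\ref{thm:main}
and~\ref{thm:crit}, is that, for every $p>0$,
\begin{equation}
\parbox{12cm}{\centering\em
equation (\ref{V}) has no global solution if $C<C_p$, \\
it has exactly one global solution if $C=C_p$, \\
and, for every $C\ge C_p$, it has a maximal global solution, \\
which is the boundary of the stopping region of (\ref{v}).}
\label{MP}
\end{equation}
For instance, if $p=2$, then $H(s)=\gamma s$ solves (\ref{V}) exactly when
$C\gamma(1-\gamma)=1$. For $C=4$, this is the familiar boundary $s/2$.

We prove three further results. First, a solution with $a>0$ is determined by its
starting point (Theorem~\ref{thm:IVP}). If $p<2$, then every global solution has
$a>0$, so $C_p$ is the critical value in a shooting problem with the two real
parameters $C$ and $a$. Second, the optimal stopping times have a finite moment
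of order $p/2$ if $C>C_p$ but not if $C=C_p$, and they are asymptotically
extremal in (\ref{BDG}) as $C\downarrow C_p$ (Theorem~\ref{thm:crit}). Third,
\[
1.67<C_1<1.73
\]
(Theorem~\ref{thm:one}). We do not obtain a closed formula for $C_p$. None of our
proofs relies on numerical evidence.

Equation (\ref{V}) arises as follows. The function $v_s/(ps^{p-1})$ is the
probability of stopping before a new maximum is reached. It vanishes on the
diagonal and it equals $1$ in the stopping region. Differentiating the
free-boundary problem with respect to $s$ shows that it is also the heat
potential of an explicit measure on the boundary. Equation (\ref{V}) states that
this potential equals $1$ along the boundary. Conversely, {\em every\/} global
solution gives a bound on $\PR(S_\tau\ge r)$ for each $r$, and these bounds add
up to (\ref{BDG}). This is why the failure found in~\cite{RZ25} does not occur
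here. Bounding a maximum one level at a time goes back to Blackwell and
Dubins~\cite{BD63} and Az\'ema and Yor~\cite{AY79}. Integral equations for
time-dependent stopping boundaries, of a different type, are treated in Peskir
and Shiryaev~\cite{PS06}.

\section{The optimal stopping problem}
\label{sec:problem}

We work in any filtration that satisfies the usual conditions and in which $X$ is
a reflecting Brownian motion. Since $(X,S)$ is Markov, $v$ does not depend on this
choice. We write $\EXP$ and $\PR$ without subscripts when $(t,x,s)=(0,0,0)$, and
we denote by $T_r$ the first time that $X$ hits $r$. The words increasing and
decreasing are used in the weak sense, and $K$ stands for a constant that may
change from line to line. We define
\[
c(t)=\tfrac12Cp\,t^{p/2-1},\qquad\lscr=\partial_t+\tfrac12\partial_x^2,\qquad
w(t,x,s)=v(t,x,s)-s^p+Ct^{p/2}\ge0 .
\]
The stopping region is $\sscr=\{w=0\}$, and $\tau_\star$ is the first entry time
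of $(u,X_u,S_u)$ into $\sscr$. Functions and measures are extended to $x<0$ by
reflection, and $\lscr$ acts on them in the sense of distributions. A function
$f$ is {\em caloric\/} if $\lscr f=0$. Caloric functions are smooth, and they are
analytic in $x$.

\begin{lem}\label{lem:v}
If $C\ge C_p$, then the following statements hold for $t>0$.

\noindent{\rm(I)} The function $v$ is increasing in $x$ and decreasing in $t$. As
a function of $s^p$, it is increasing, convex and $1$-Lipschitz. The function $w$
is increasing in $t$ if $p\le2$ and decreasing in $t$ if $p\ge2$.

\noindent{\rm(II)} The function $w$ is finite and continuous,
$w(\lambda^2t,\lambda x,\lambda s)=\lambda^pw(t,x,s)$ for all $\lambda>0$, and
$w(t,s,s)>0$ for all $s>0$.

\noindent{\rm(III)} If $\tau\le n\wedge T_n$ for some $n>t\vee s$, then
$v(t,x,s)\ge\EXP_{t,x,s}[v(\tau,X_\tau,S_\tau)]$, with equality if
$\tau\le\tau_\star$.

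\noindent{\rm(IV)} For fixed $s$, we have $0\le\lscr w\le c$ in the strip
$\{|x|<s\}$, and $\lscr w=c$ where $w>0$. Also, $w$ is convex in $x$.
\end{lem}
\pf
We realise $X$ as $X_u=\max\{x+B_u,\,B_u-\min_{[t,u]}B\}$, where $B$ is a
Brownian motion with $B_t=0$. This expression is increasing, convex and
$1$-Lipschitz in $x\in\bbr$. Each claim in (I) holds for the expected reward of a
fixed rule $\tau-t$, viewed as a functional of $B$, and is preserved by the
supremum.

Starting from the origin, we may stop at time $t$ outside the event
$E=\{X_t\ge x,\ S_t\ge s\}$ and follow an arbitrary rule on $E$. Since
$v(0,0,0)=0$, this gives $\PR(E)v(t,x,s)\le Ct^{p/2}$, so $v$ is finite. As a
function of $x\in\bbr$, it is convex if $p\ge1$ and $p$-H\"older continuous if
$p\le1$. By (I), it is continuous in $(x,s)$. Brownian scaling gives the
homogeneity, and therefore joint continuity. From a point of the diagonal, waiting
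for a time $h$ gains an amount of order $\sqrt h$ at a cost of order $h$. This
proves (II).

By dynamic programming, $v(u,X_u,S_u)$ is, up to time $n\wedge T_n$, the Snell
envelope of the bounded problem that pays $S_u^p-Cu^{p/2}$ before this time and
$v$ at this time. A Snell envelope is a supermartingale, and it is a martingale
until it first meets the reward (see \cite[Section~2]{PS06}). This proves (III).

While $X<s$, the process $S$ is constant. Hence, (III) gives $\lscr v\le0$, with
equality where $w>0$. The function $w$ is continuous and non-negative, and it
satisfies $\lscr w\ge0$ where it is positive, so $\lscr w\ge0$ everywhere.
Finally, $w$ is increasing in $x$, and $w_{xx}=-2v_t\ge0$ where $w>0$, so $w$ is
convex in $x$.
\epf

For $C\ge C_p$, we define $a^\circ=\inf\{s>0\mid w(1,0,s)=0\}\in[0,\infty]$ and
\[
H^\circ(s)=\max\{x\mid w(1,x,s)=0\}\ \text{ if }s>a^\circ,\qquad
H^\circ(s)=0\ \text{ if }s\le a^\circ .
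\]

\begin{lem}\label{lem:H}
If $C\ge C_p$, then $H^\circ$ is either admissible or identically zero, and
$a^\circ>0$ if and only if $p<2$. Furthermore, for every $s>0$,
\begin{equation}
\lscr v(t,x,s)=-c(t)\one_{\{|x|<\sqrt tH^\circ(s/\sqrt t)\}}
\quad\text{in the strip }\{|x|<s\}.
\label{Lv}
\end{equation}
\end{lem}
\pf
By Lemma~\ref{lem:v}, $H^\circ$ is increasing, it is upper semicontinuous on
$]a^\circ,\infty[$, and $H^\circ(s)<s$. To prove that it is locally Lipschitz, we
adapt the barrier argument for directional monotonicity in the obstacle problem
(see Caffarelli~\cite{C98}).

Fix a compact interval $I\subseteq\,]a^\circ,\infty[$, and choose $\delta>0$ such
that $H^\circ(s)+3\delta<s$ and $s>a^\circ\sqrt{1+\delta^2}$ on $I$. Let $c_0$ be
the minimum of $c$ on $[1,1+\delta^2]$, and let $k_0$ be such that
$(s+h)^p-s^p\le k_0h$ for $s\in I$ and $h\in[0,1]$. Set
$k_1=2k_0/(c_0\delta^2)$ and $k_2=k_1\max I$. Given $s\in I$,
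$x_0\in\,]H^\circ(s),H^\circ(s)+\delta[$ and $0<h<1\wedge(\delta/k_2)$, define
\[
f(t,x)=w(t,x+k_2h,s+h)-(1+k_1h)w(t,x,s)+\tfrac12k_1c_0h\bigl((x-x_0)^2+t-1\bigr)
\]
on $[1,1+\delta^2]\times[0,x_0+\delta]$. Where $w(t,x,s)>0$, we have
$\lscr f\le c-(1+k_1h)c+k_1c_0h\le0$. Where $w(t,x,s)=0$, which includes the side
$x=0$, we have $f\ge0$. Convexity and $w(t,0,s)=0$ imply that
\[
w(t,x+k_2h,s+h)\ge w(t,x+k_2h,s)-k_0h\ge(1+k_1h)w(t,x,s)-k_0h .
\]
Hence, $f\ge0$ also on the sides $t=1+\delta^2$ and $x=x_0+\delta$. The minimum
principle gives $f(1,x_0)\ge0$, so $w(1,x_0+k_2h,s+h)>0$. Letting
$x_0\downarrow H^\circ(s)$, we obtain $H^\circ(s+h)\le H^\circ(s)+k_2h$.

Next, we check continuity at $a^\circ$. This is clear if $a^\circ=0$. If
$0<a^\circ<\infty$, then $v(\cdot,\cdot,a^\circ)$ is caloric in
$\{t>1,\ |x|<a^\circ\}$ and continuous on its closure. It extends as a caloric
function to $t\le1$, so $w(1,\cdot,a^\circ)$ is analytic in
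$]{-a^\circ},a^\circ[$. Since $w(1,a^\circ,a^\circ)>0$, it cannot vanish on an
interval. Therefore, $H^\circ(a^\circ+)=0$.

The boundary of $\{w(\cdot,\cdot,s)=0\}$ is now seen to be a Lebesgue null set, so
(\ref{Lv}) follows from Lemma~\ref{lem:v}.(IV). If $p\ge2$, then
$w(1,0,s)\le w(0,0,0)=0$. If $p<2$, then waiting for a short time $h$ from
$(1,0,0)$ gains an amount of order $h^{p/2}$ at a cost of order $h$. In this
case, $w(1,0,0)>0$ and $a^\circ>0$.
\epf

\section{The free-boundary function}
\label{sec:H}

In this section, $C>0$ is arbitrary. Let $H$ be an admissible function on
$[0,\bar s[$ with starting point $a$. For $r<\bar s\sqrt t$, we define
\[
b(t,r)=\sqrt t\,H(r/\sqrt t).
\]
Let $\mu_r$ be the measure on the curve $y=b(t,r)$ whose time marginal is
$c(t)\,\partial_rb(t,r)\,\di t/(pr^{p-1})$. Since $H$ is absolutely continuous,
the change of variables $y=b(t,q)$ gives
\begin{equation}
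\int_r^{r'}pq^{p-1}\mu_q(\di t,\di y)\,\di q
=c(t)\one_{\{b(t,r)<y\le b(t,r')\}}\,\di t\,\di y .
\label{sweep}
\end{equation}
Let $G_r(t,x,y)=r^{-1}G(t/r^2,x/r,y/r)$ for $t>0$, and $G_r=0$ for $t\le0$. The
potential of $\mu_r$ is
\begin{align}
N_r(t,x)&=\int G_r(u-t,x,y)\,\mu_r(\di u,\di y)\nonumber\\
&=C\int_0^{r/\sqrt t}G\biggl(\frac1{u^2}-\frac t{r^2},\,\frac xr,\,
\frac{H(u)}u\biggr)\frac{\di H(u)}{u^{p+1}},\qquad0\le x\le r .
\label{N}
\end{align}
Thus, $N_r(t,x)=N_1(t/r^2,x/r)$ and $\lscr N_r=-\mu_r$. Also, $N_r(t,x)=0$ if
$x=r$ or $r\le a\sqrt t$. Equation (\ref{V}) states that
\begin{equation}
N_r\bigl(t,b(t,r)\bigr)=1\quad\text{whenever }r>a\sqrt t .
\label{V2}
\end{equation}

\begin{lem}\label{lem:N}
{\rm(I)} The function $N_r$ is finite and continuous at all points such that
$t>0$ and $r\ne a\sqrt t$.

\noindent{\rm(II)} If $H$ is a solution, then $N_r\le1$ and, for $t>0$,
\[
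N_r(t,x)=1\quad\Leftrightarrow\quad r>a\sqrt t\ \text{ and }\ x\le b(t,r).
\]
Furthermore, $H$ is strictly increasing on $]a,\bar s[$. If $H$ is global, then
$N_r(0,0)=1$.
\end{lem}
\pf
We may take $r=1$. For $\varepsilon>0$, let $N^\varepsilon$ be the contribution of
$u\ge a+\varepsilon$ to the last integral in (\ref{N}). It is the potential of a
measure whose time marginal has a locally bounded density. Since
$G(t,x,y)\le Kt^{-1/2}$, it is continuous. The contribution of
$u<a+\varepsilon$ is finite and continuous for $t<(a+\varepsilon)^{-2}$, because
$G$ decays exponentially in time. This proves (I).

Suppose that $H$ is a solution. The continuous function $N^\varepsilon$ vanishes
for $x=1$ and for large $t$. It is caloric off the support of its measure, and on
this support it is at most $1$ by (\ref{V2}). The maximum principle gives
$N^\varepsilon\le1$, and letting $\varepsilon\downarrow0$ gives $N_1\le1$.

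In the region $\{|x|<b(t,1)\}$, the function $N_1$ is bounded and caloric. Its
boundary values equal $1$, except at the point $(a^{-2},0)$ if $a>0$. Space-time
Brownian motion leaves this region almost surely and does not hit this point, so
$N_1=1$ there. If $x>b(t,1)$, then $X$ hits $1$ before the curve with positive
probability, so $N_1(t,x)<1$. If $H$ were constant on a subinterval of
$]a,\bar s[$, then $N_1$ would be caloric across the corresponding part of the
curve. Analyticity in $x$ would then contradict $N_1(t,1)=0$.

Finally, Fatou's lemma gives $N_1(0,0)\le\liminf_{t\downarrow0}N_1(t,0)=1$. Let
$\zeta$ be the first zero of $X$ after time $\varepsilon$. Since $N_1$ is a
potential,
\[
N_1(0,0)\ge\EXP\bigl[N_1(\zeta,0)\one_{\{\zeta<T_1\}}\bigr]
=\PR(\zeta<T_1\wedge a^{-2}),
\]
which tends to $1$ as $\varepsilon\downarrow0$.
\epf

The next result shows that (\ref{V}) behaves like an initial value problem.

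\begin{thm}\label{thm:IVP}
Two solutions on $[0,\bar s[$ with the same starting point $a>0$ coincide.
\end{thm}
\pf
Let $H^1$ and $H^2$ be such solutions, and write $b^i$ and $N^i$ for the
associated functions. Suppose that the largest interval $[0,s_0]$ on which they
agree has $s_0<\bar s$, and note that $s_0\ge a$. By strict monotonicity, we can
choose $s_1>s_0$ such that $\bar x=H^1(s_1)\wedge H^2(s_1)$ lies in
$]H^1(s_0),s_0[$. For $|x|<\bar x\sqrt t$ and $s\le s_1\sqrt t$, define
\[
\Delta(t,x,s)=\int_{s\wedge s_0\sqrt t}^spr^{p-1}(N^1_r-N^2_r)(t,x)\,\di r .
\]
The two potentials agree when $r\le s_0\sqrt t$, so (\ref{sweep}) gives
\begin{equation}
\lscr\Delta=c\bigl(\one_{\{|x|<b^2(t,s)\}}-\one_{\{|x|<b^1(t,s)\}}\bigr).
\label{LD}
\end{equation}
Where $|x|<b^1\wedge b^2$, the function $\Delta$ does not depend on $s$, and it
equals $t^{p/2}\phi(x/\sqrt t)$ for $\phi=\Delta(1,\cdot,s_1)$. By (\ref{LD}),
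$\phi''-x\phi'+p\phi=0$ in $]{-\bar x},\bar x[$. The function $\phi$ is even, and
$\phi(0)=0$ by Lemma~\ref{lem:N}. Hence, $\phi=0$ and
\[
\Delta(t,x,s)=\int_s^{s_1\sqrt t}pr^{p-1}(N^2_r-N^1_r)(t,x)\,\di r
\quad\text{for }s\ge s_0\sqrt t .
\]
By Lemma~\ref{lem:N}, $\Delta>0$ where $b^1<|x|<b^2$, and $\Delta<0$ where
$b^2<|x|<b^1$. Kato's inequality
$\lscr|\Delta|\ge\operatorname{sgn}(\Delta)\lscr\Delta$ therefore yields
$\lscr|\Delta|\ge|\lscr\Delta|$.

Now take $s=1$, $t_0=s_0^{-2}$ and $J=[t_0-\varepsilon,t_0]$, and define
$m=\int_J|b^1-b^2|(t,1)\,\di t$. Fix $x_0<x_1<x_2$ in
$]H^1(s_0)/s_0,\bar x/s_0[$. For small $\varepsilon$, we have $b^i(t,1)<x_0$ and
$x_2<\bar x\sqrt t$ on $J$. We integrate $\lscr|\Delta|\ge|\lscr\Delta|$ over $J$
against a smooth even cut-off in $x$ that equals $1$ on $[0,x_1]$ and $0$ beyond
$x_2$. Since $\Delta(t_0,\cdot,1)=0$, this gives
\[
m\le K\varepsilon\sup_{J\times[x_1,x_2]}|\Delta(\cdot,\cdot,1)|
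\le K\varepsilon\sup_{J\times[x_1,1]}|N^1_1-N^2_1| ,
\]
where the second inequality follows from scaling.

For $(t,x)\in J\times[x_1,1]$, set
$\Psi(u,y)=Cu^{-p-1}\int_0^yG(u^{-2}-t,x,z/u)\,\di z$. For $y/u\le x_0$, the
function $\Psi$ has bounded derivatives of second order and vanishes as
$u\uparrow1/\sqrt t$, because the heat kernel is smooth away from the diagonal.
An integration by parts in (\ref{N}) gives
\[
|N^1_1-N^2_1|(t,x)=\biggl|\int_{s_0}^{1/\sqrt t}
\Bigl(\Psi_u\bigl(u,H^1(u)\bigr)-\Psi_u\bigl(u,H^2(u)\bigr)\Bigr)\di u\biggr|
\le Km .
\]
Thus, $m\le K\varepsilon m$, with $K$ independent of $\varepsilon$. It follows
that $m=0$ for small $\varepsilon$, which contradicts the definition of $s_0$.
\epf

\section{The solution to the optimal stopping problem}
\label{sec:w}

With each global solution $H$, we associate
\begin{equation}
w_H(t,x,s)=\int_s^\infty pr^{p-1}\bigl(1-N_r(t,x)\bigr)\,\di r\in[0,\infty]
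\label{wH}
\end{equation}
and the process $A_u=\int_t^uc(q)\one_{\{X_q<b(q,S_q)\}}\,\di q$. By
Lemma~\ref{lem:N}, $w_H(0,0,0)=0$ and, for $t,s>0$,
\begin{equation}
w_H(t,x,s)=0\quad\Leftrightarrow\quad s\ge a\sqrt t\ \text{ and }\ x\le b(t,s).
\label{zero}
\end{equation}

\begin{lem}\label{lem:ver}
Let $H$ be a global solution. If $t>0$ or $(t,x,s)=(0,0,0)$, then
\begin{equation}
\EXP_{t,x,s}\bigl[S_\tau^p-C\tau^{p/2}+w_H(\tau,X_\tau,S_\tau)+A_\tau\bigr]
\le s^p-Ct^{p/2}+w_H(t,x,s)
\label{ver}
\end{equation}
for every bounded stopping time $\tau\ge t$.
\end{lem}
\pf
Let $P$ be the transition density of $X$, set equal to $0$ for non-positive times.
For $r>s$, let $\tau_r=\tau\wedge T_r$ and
\[
m_r(u,y)=P(u-t,x,y)-\EXP_{t,x,s}\bigl[P(u-\tau_r,X_{\tau_r},y)\bigr].
\]
This is a density of the expected occupation measure of $(u,X_u)$ up to time
$\tau_r$. For each $(u,y)$, it is non-negative and increasing in $r$, because
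$P(u-\cdot,X_\cdot,y)$ is a supermartingale. For $y<r$, we have
$G_r(u-t,x,y)=P(u-t,x,y)-\EXP_{t,x,s}[P(u-T_r,r,y)]$. By the strong Markov
property, $m_r(u,y)$ is therefore unchanged if $P$ is replaced by $G_r$.
Integrating with respect to $\mu_r$, we obtain
\[
\PR_{t,x,s}(T_r\le\tau)
+\EXP_{t,x,s}\bigl[\bigl(1-N_r(\tau,X_\tau)\bigr)\one_{\{\tau<T_r\}}\bigr]
=1-N_r(t,x)+\int m_r\,\di\mu_r .
\]
Integration against $pr^{p-1}\di r$ over $]s,\infty[$ gives
\[
\EXP_{t,x,s}\bigl[S_\tau^p-s^p+w_H(\tau,X_\tau,S_\tau)\bigr]
=w_H(t,x,s)+\int_s^\infty pr^{p-1}\int m_r\,\di\mu_r\,\di r .
\]
Let $r_k=s+k\delta$. Using $m_r\le m_{r_{k+1}}$ for $r\le r_{k+1}$ and
(\ref{sweep}), we bound the last term by
\[
\sum_{k\ge0}\EXP_{t,x,s}\int_t^{\tau\wedge T_{r_{k+1}}}\!\!c(u)
\one_{\{b(u,r_k)<X_u\le b(u,r_{k+1})\}}\di u
\le\EXP_{t,x,s}\int_t^\tau c(u)\one_{\{X_u>b(u,(S_u-\delta)^+)\}}\di u .
\]
As $\delta\downarrow0$, the limit of the right-hand side is at most
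$\EXP_{t,x,s}[C\tau^{p/2}-Ct^{p/2}-A_\tau]$.
\epf

We can now establish the maximality principle.

\begin{thm}\label{thm:main}
Let $p>0$ and $C>0$.

\noindent{\rm(I)} Inequality (\ref{BDG}) holds with constant $C$ if and only if
(\ref{V}) has a global solution.

\noindent{\rm(II)} If $C\ge C_p$, then $H^\circ$ is a global solution with
starting point $a^\circ$, and $H\le H^\circ$ for every global solution $H$.
Furthermore, for $t,s>0$,
\[
v(t,x,s)=s^p-Ct^{p/2}+w_{H^\circ}(t,x,s),
\]
and $(t,x,s)\in\sscr$ if and only if $s\ge a^\circ\sqrt t$ and
$x\le\sqrt tH^\circ(s/\sqrt t)$.

\noindent{\rm(III)} If $C>C_p$ and $t>0$, then
$\EXP_{t,x,s}[\tau_\star^{p/2}]<\infty$ and
$v(t,x,s)=\EXP_{t,x,s}[S_{\tau_\star}^p-C\tau_\star^{p/2}]$.
\end{thm}
\pf
If a global solution $H$ exists, then (\ref{ver}) at the origin gives
$v(0,0,0)=0$, which is (\ref{BDG}). Moreover, (\ref{ver}) shows that
\begin{equation}
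w\le w_H .
\label{wle}
\end{equation}
The converse implication in (I) is contained in (II).
\smallskip

{\em Proof of part\/} (II).
Let $\mu_r$ and $N_r$ be associated with $H^\circ$, with the convention that they
vanish if $H^\circ=0$. By Lemma~\ref{lem:v}.(I), the limit
\[
Z(t,x)=\lim_{s\downarrow1}\frac{v(t,x,s)-v(t,x,1)}{s^p-1}\in[0,1]
\]
exists, and $Z=1$ where $w(t,x,1)=0$. The measures $\mu_r$ are dilations of
$\mu_1$, so they are vaguely continuous in $r$. Hence, (\ref{Lv}) and
(\ref{sweep}) imply that $\lscr Z=-\mu_1$ in the strip $\{t>0,\ |x|<1\}$.

We claim that $Z(t,x)\to0$ as $x\uparrow1$, locally uniformly in $t$. Since $w$ is
continuous and positive on the diagonal, there is $\delta>0$, which can be chosen
locally uniformly in $t$, such that $w(u,y,s)>0$ for $u\in[t,t+\delta]$,
$s\in[1,1+\delta]$ and $y\in[1-\delta,s]$. For such $s$ and for
$x\in\,]1-\delta,1]$, let $\tau=T_s\wedge T_{1-\delta}\wedge(t+\delta)$.
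Lemma~\ref{lem:v}.(III) applies to $\tau$, with equality from $(t,x,s)$ and with
inequality from $(t,x,1)$. The two running maxima agree at $\tau$ if $\tau=T_s$.
Therefore,
\[
v(t,x,s)-v(t,x,1)\le(s^p-1)\PR_{t,x,1}(\tau<T_s).
\]
It follows that $Z(t,x)\le\PR_{t,x,1}\bigl(T_{1-\delta}\wedge(t+\delta)\le
T_1\bigr)$, which proves the claim.

By the Riesz decomposition theorem (see Watson~\cite{W12}), a non-negative
function with $\lscr Z=-\mu_1$ is almost everywhere the sum of the potential of
$\mu_1$ and a non-negative caloric function. Here, the caloric function is bounded
and vanishes on the sides of the strip. Since Brownian motion leaves the strip
almost surely, it is zero. Thus, $Z=N_1$ almost everywhere, and scaling yields
\begin{equation}
v(t,x,s')-v(t,x,s)=\int_s^{s'}pr^{p-1}N_r(t,x)\,\di r,\qquad x\le s<s'.
\label{vs}
\end{equation}
This holds first for almost all $(t,x)$, and then everywhere by continuity.

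If $H^\circ$ were identically zero, then $v$ would not depend on $s$, which
contradicts $v\ge s^p-Ct^{p/2}$. So $H^\circ$ is admissible. Since $N_1=Z=1$
almost everywhere below the curve, Lemma~\ref{lem:N}.(I) gives (\ref{V2}). Hence,
$H^\circ$ is a global solution. Identity (\ref{vs}) and $w\ge0$ imply that
$w\ge w_{H^\circ}$, and (\ref{wle}) gives equality. The description of $\sscr$
and of the starting point now follows from (\ref{zero}). If $H$ is any global
solution, then (\ref{zero}) and (\ref{wle}) show that $w(1,H(s),s)=0$ whenever
$H(s)>0$. Therefore, $H\le H^\circ$.
\smallskip

{\em Proof of part\/} (III).
Let $\bar v$ be the value function for the constant $C_p$, so that
$v\le\bar v-(C-C_p)t^{p/2}$. We apply Lemma~\ref{lem:v}.(III) to $v$ and $\bar v$
at time $\tau_\star\wedge n\wedge T_n$ and let $n\uparrow\infty$. This gives
\begin{equation}
(C-C_p)\EXP_{t,x,s}\bigl[\tau_\star^{p/2}\bigr]\le\bar v(t,x,s)-v(t,x,s)<\infty .
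\label{mom}
\end{equation}
By (\ref{BDG}), $S_{\tau_\star}^p$ is integrable. Writing $X=|x+W|$ for a Brownian
motion $W$, we have $S^p\le(C/C_p)\max|W|^p+Ks^p$. Consequently,
$-Ct^{p/2}\le v\le Ks^p$. The result follows from Lemma~\ref{lem:v}.(III) by
dominated convergence.
\epf

\section{The best constant}
\label{sec:crit}

For $C\ge C_p$, let $\tau_C$ be the first time after time $1$ at which the process
started from the origin is in the stopping region associated with $C$. In terms of
a Brownian motion $W$ and $W^*_t=\max_{u\le t}|W_u|$,
\[
\tau_C=\inf\Bigl\{t\ge1\ \Big|\ W_t^*\ge a^\circ\sqrt t\ \text{ and }\
|W_t|\le\sqrt t\,H^\circ\bigl(W_t^*/\sqrt t\bigr)\Bigr\}.
\]
We write $\Theta_r=T_r/r^2$. We will use the reverse inequality
$\EXP[\tau^{p/2}]\le K\EXP[S_\tau^p]$, which holds for all stopping times and all
$p>0$ (see \cite{BG70}).

\begin{lem}\label{lem:dens}
There is a constant $K_0$ such that
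\[
\int_0^\infty pr^{p-1}\EXP\bigl[f(\Theta_r)\one_{\{T_r\le\tau\}}\bigr]\,\di r
\le K_0\EXP[S_\tau^p]\int_0^\infty f(\theta)e^{-\theta}\,\di\theta
\]
for all bounded stopping times $\tau$ and all Borel functions $f\ge0$.
\end{lem}
\pf
The passage time of $X$ from $1/2$ to $1$ has a bounded density. The strong Markov
property at $T_{r/2}$ shows that the density of $\Theta_r$ on $\{T_r\le\tau\}$ is
at most $K\PR(T_{r/2}\le\tau)$. We use this bound for $\theta\le1$. By (\ref{G}),
the density of the passage time from any point of $[0,1[$ to $1$ is at most
$Ke^{-\theta}$ for $\theta\ge1/2$. The Markov property at time $r^2/2$ then gives
the bound $Ke^{-\theta}\PR(\tau>r^2/2)$ for $\theta>1$. The integrals of these two
probabilities against $pr^{p-1}\di r$ are $2^p\EXP[S_\tau^p]$ and
$2^{p/2}\EXP[\tau^{p/2}]$.
\epf

\begin{thm}\label{thm:crit}
Let $p>0$.

\noindent{\rm(I)} The expectation $\EXP[\tau_C^{p/2}]$ is finite if $C>C_p$ and
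infinite if $C=C_p$.

\noindent{\rm(II)} The stopping times $\tau_C$ are asymptotically extremal, that
is,
\[
\lim_{C\downarrow C_p}\frac{\EXP[(W^*_{\tau_C})^p]}{\EXP[\tau_C^{p/2}]}=C_p .
\]

\noindent{\rm(III)} If $C=C_p$, then (\ref{V}) has exactly one global solution.
\end{thm}
\pf
{\em Proof of part\/} (I).
For $C>C_p$, the claim follows from (\ref{mom}), because $v(1,x,s)\ge-C$ and
$\EXP[\bar v(1,X_1,S_1)]\le0$ by (\ref{ver}).

Now let $C=C_p$, and let $A$ be associated with $H^\circ$. For $\lambda>1$ and
$\varepsilon>0$, define
\[
q_\lambda(\theta)=\PR_{\theta,1,1}(T_\lambda<\tau_\star)\quad\text{and}\quad
g_\varepsilon(\theta)=\PR_{\theta,1,1}(\tau_\star<T_\lambda,\
A_{T_\lambda}<\varepsilon).
\]
We first show that $g_\varepsilon\downarrow0$ as $\varepsilon\downarrow0$. Near
$\tau_\star$, the process $S$ is constant. Almost surely,
$S_{\tau_\star}>a^\circ\sqrt{\tau_\star}$. Indeed, if $a^\circ>0$, then equality
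would force $X$ to vanish at time $(S_u/a^\circ)^2>u$ for some rational $u$, which
has probability zero. The boundary is therefore positive and Lipschitz near
$\tau_\star$, and $X$ crosses it immediately. Hence, $A_{T_\lambda}>0$ on
$\{\tau_\star<T_\lambda\}$, as required.

Let $\tau$ be a bounded stopping time. On $\{T_{\lambda r}\le\tau\}$, we have
$T_r\le\tau$, and one of three things happens during $[T_r,T_{\lambda r}]$: the
process avoids $\sscr$; it visits $\sscr$ and $A$ grows by less than
$\varepsilon r^p$; or $A$ grows by at least $\varepsilon r^p$. The strong Markov
property, scaling and Markov's inequality give
\[
\PR(T_{\lambda r}\le\tau)\le
\EXP\bigl[(q_\lambda+g_\varepsilon)(\Theta_r)\one_{\{T_r\le\tau\}}\bigr]
+\frac{\EXP[A_{\tau\wedge T_{\lambda r}}-A_{\tau\wedge T_r}]}{\varepsilon r^p}.
\]
Integrating against $pr^{p-1}\di r$ and using Lemma~\ref{lem:dens}, we obtain
\[
\lambda^{-p}\le K_0\int_0^\infty(q_\lambda+g_\varepsilon)(\theta)e^{-\theta}\,
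\di\theta+\frac{p\ln\lambda}\varepsilon\,\frac{\EXP[A_\tau]}{\EXP[S_\tau^p]} .
\]
By (\ref{ver}), $\EXP[A_\tau]\le C_p\EXP[\tau^{p/2}]-\EXP[S_\tau^p]$. Since $C_p$
is the best constant, the last ratio can be made arbitrarily small by the choice
of $\tau$. Letting $\varepsilon\downarrow0$ afterwards, we find that
$\lambda^{-p}\le K_0\int_0^\infty q_\lambda(\theta)e^{-\theta}\di\theta$ for all
$\lambda>1$. Therefore, the function
\[
U(\theta)=\EXP_{\theta,1,1}[S_{\tau_\star}^p]
=1+\int_1^\infty p\lambda^{p-1}q_\lambda(\theta)\,\di\lambda
\]
satisfies
\begin{equation}
\int_0^\infty U(\theta)e^{-\theta}\,\di\theta=\infty .
\label{Uinf}
\end{equation}

Suppose that $\EXP[\tau_C^{p/2}]<\infty$, so that $\EXP[S_{\tau_C}^p]<\infty$. With
positive probability, $X$ stays close to any given increasing straight line from
the origin over a bounded time interval. Such paths remain near the diagonal, so
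they avoid $\sscr$ after time $1$. Hence, for every open interval
$I\subseteq\,]0,\infty[$, there is $r$ such that
$\PR(1<T_r<\tau_C,\ \Theta_r\in I)>0$. By the strong Markov property, $U$ is
finite on a dense set. It is also monotone, because $\sscr$ is monotone in $t$ by
Lemma~\ref{lem:v}.(I). Thus, $U$ is locally bounded on $]0,\infty[$.

Let $U_R(\theta)=\EXP_{\theta,1,1}[(S_{\tau_\star}\wedge R)^p]$ and
$\psi(\theta)=1+\theta^{p+1}$. The strong Markov property at $T_2$ gives
$U_R(\theta)\le2^p\bigl(1+\EXP_{\theta,1,1}[U_R(\Theta_2)]\bigr)$. Here,
$\Theta_2=(\theta+\eta)/4$, where $\eta>0$ has moments of all orders and a law that
does not depend on $\theta$. As $\theta\uparrow\infty$, the ratio
$2^p\EXP_{\theta,1,1}[\psi(\Theta_2)]/\psi(\theta)$ tends to $2^{-p-2}$. We can
therefore choose a compact interval $I\subseteq\,]0,\infty[$ such that
\[
2^p\EXP_{\theta,1,1}\bigl[\psi(\Theta_2)\one_{\{\Theta_2\notin I\}}\bigr]
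\le\tfrac12\psi(\theta)\quad\text{for all }\theta>0 .
\]
Since $U_R$ is bounded, it follows that $\sup(U_R/\psi)\le2^{p+1}(1+\sup_IU)$ for
all $R$. Hence, $U\le K\psi$, which contradicts (\ref{Uinf}).
\smallskip

{\em Proof of part\/} (II).
As $C\downarrow C_p$, the functions $w$ increase to the one associated with $C_p$,
so the closed sets $\sscr$ decrease to the corresponding stopping region. Hence,
$\tau_C\uparrow\tau_{C_p}$ and, by (I), $\EXP[\tau_C^{p/2}]\uparrow\infty$. On the
other hand, Theorem~\ref{thm:main}.(III) gives
\[
\EXP\bigl[S_{\tau_C}^p-C\tau_C^{p/2}\bigr]=\EXP[v(1,X_1,S_1)]\ge-C .
\]
The ratio in (II) therefore lies between $C-C/\EXP[\tau_C^{p/2}]$ and $C_p$.
\smallskip

{\em Proof of part\/} (III).
Let $C=C_p$ and $\tau=\tau_C$, and suppose that $H\ne H^\circ$ is a global
solution. Set $\tau_n=1\vee(\tau\wedge n\wedge T_n)$. By Lemma~\ref{lem:v}.(III),
$\EXP[v(\tau_n,X_{\tau_n},S_{\tau_n})]\ge-C$. Comparing this with (\ref{ver}) for
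$H$, we see that $\EXP[(w_H-w)(\tau_n,X_{\tau_n},S_{\tau_n})]\le C$. By
(\ref{wle}) and Fatou's lemma,
\begin{equation}
\EXP\bigl[w_H(\tau,X_\tau,S_\tau)\one_{\{\tau<\infty\}}\bigr]\le C .
\label{wfin}
\end{equation}
Define
\[
h_\lambda(\theta)=\EXP_{\theta,1,1}\bigl[w_H(\tau_\star,X_{\tau_\star},
S_{\tau_\star})\one_{\{\tau_\star<T_\lambda\}}\bigr].
\]
There is an open interval $I$ on which $H<H^\circ$. With positive probability, the
process moves close to the diagonal until $S_u/\sqrt u\in I$ and then falls
quickly, so that it stops with $S_{\tau_\star}/\sqrt{\tau_\star}\in I$. On this
event, $w_H>0$ at $\tau_\star$, by (\ref{zero}). Hence, $h_\lambda$ increases to a
strictly positive function as $\lambda\uparrow\infty$, and we can fix $\lambda$
and $\varepsilon>0$ such that
$K_0\int_{\{h_\lambda<\varepsilon\}}e^{-\theta}\di\theta\le1/2$.
Lemma~\ref{lem:dens} then gives
\[
\int_0^\infty pr^{p-1}\PR\bigl(1<T_r\le\tau\wedge n,\
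h_\lambda(\Theta_r)\ge\varepsilon\bigr)\,\di r
\ge\tfrac12\EXP[S_{\tau\wedge n}^p]-\EXP[S_1^p],
\]
which tends to $\infty$ by (I). However, the strong Markov property and scaling
show that
\[
r^p\EXP\bigl[h_\lambda(\Theta_r)\one_{\{1<T_r\le\tau\}}\bigr]
\le\EXP\bigl[w_H(\tau,X_\tau,S_\tau)\one_{\{T_r\le\tau<T_{\lambda r}\}}\bigr].
\]
By (\ref{wfin}), the preceding integral is thus at most
$Cp\ln\lambda/\varepsilon$. This is a contradiction.
\epf

If $p\ge2$, then $a^\circ=0$, so $W$ does not change sign in $[1,\tau_C]$. Using
$\tau_C$ on $\{W_1>0\}$ and stopping at time $1$ otherwise, we deduce from parts
(I) and (II) that $C_p$ is then also the best constant for the one-sided maximum
$\sup_tM_t$.

We conclude with the case $p=1$. The test function in the proof of the upper bound
imitates the structure of $v$ given by Theorem~\ref{thm:main}.

\begin{thm}\label{thm:one}
The best constant for $p=1$ satisfies $1.67<C_1<1.73$.
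\end{thm}
\pf
The function
\[
\Phi(\xi)=1-\sum_{k=1}^\infty\frac{\xi^{2k}}{(2k-1)2^kk!}
=1-\frac{\xi^2}2-\frac{\xi^4}{24}-\frac{\xi^6}{240}-\cdots
\]
solves $\Phi''-\xi\Phi'+\Phi=0$, so $\sqrt t\,\Phi(x/\sqrt t)$ is caloric. Summing
the series gives $\Phi(1.305)>0$, $\Phi(0.7)>0.744$ and $1-\Phi(9/8)>0.709$.
\smallskip

{\em The lower bound\/}.
Suppose that $\Phi(z)>0$ and that a reflecting Brownian motion starts from $0$ at
time $t$. By optional stopping, the time $T$ at which it first meets the curve
$z\sqrt u$ satisfies $\EXP[\sqrt T]=\sqrt t/\Phi(z)$ (see Shepp~\cite{S67}).

Start $W$ from $0$ at time $1$, and let $T$ be the first time at which
$|W_u|=1.305\sqrt u$. By symmetry, we may assume that $W_T>0$. Let $\tau$ be the
first later time at which $\max_{[T,u]}W-W_u=0.7\sqrt u$. This difference is a
reflecting Brownian motion, so
$\EXP[\sqrt\tau]=\EXP[\sqrt T]/\Phi(0.7)<\infty$. In particular, $W_\tau-W_T$ has
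mean zero, and
\[
\EXP[W^*_\tau]\ge1.305\EXP[\sqrt T]+0.7\EXP[\sqrt\tau]
=\bigl(1.305\,\Phi(0.7)+0.7\bigr)\EXP[\sqrt\tau].
\]
Hence, $C_1\ge1.305\times0.744+0.7>1.67$.
\smallskip

{\em The upper bound\/}.
Let $C=1.7295$, $\xi=x/\sqrt t$ and $\rho=s/\sqrt t$. Suppose that
$\omega(\xi,\rho)\ge0$ satisfies $\omega_\xi(0,\rho)=0$,
\begin{equation}
\mathscr M\omega:=\omega_{\xi\xi}+\omega-\xi\omega_\xi-\rho\omega_\rho\le C
\quad\text{and}\quad\omega_\rho(\rho,\rho)\le-1 .
\label{super}
\end{equation}
Then It\^o's formula, applied to $s-C\sqrt t+\sqrt t\,\omega$, gives
$v(t,0,0)\le\sqrt t\,\omega(0,0)$. Letting $t\downarrow0$ yields $C_1\le C$. We
construct $\omega$ from two pieces that meet at $\rho=a:=9/8$.

For $\rho\le a$, we take
\[
\omega^1=a-\rho+\kappa\bigl(1-\Phi(\xi)\bigr),\qquad\kappa=\frac{3/7}{1-\Phi(a)} .
\]
Then $\omega^1_\rho=-1$ and $\mathscr M\omega^1=a+\kappa<C$.

For $\rho>a$, let $z(\rho)\in\,]3/4,9/8]$ solve $\dot z=-5\delta/z$ with $z(a)=a$,
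where $\delta=z-3/4$. We take
\[
\omega^2=D(\eta^+)^2,\qquad D=\frac z7+\frac{15}{56},\qquad
\eta=1-\frac{\rho-\xi}z .
\]
Since $z\le\rho$, we have $\omega^2_\xi(0,\rho)=0$. Also,
$\omega^2_\rho(\rho,\rho)=\dot D-2D/z=-1$. For $\eta\in\,]0,1]$, we calculate
\[
\mathscr M\omega^2=\frac{2D}{z^2}+\alpha\eta^2+2\beta\eta(1-\eta),\qquad
\alpha=D+\frac{5\rho\delta}{7z},\quad\beta=D+\frac{5D\rho\delta}{z^2}.
\]
As $\beta\ge\alpha\ge0$, the last two terms of $\mathscr M\omega^2$ sum to at most
$(\alpha+\beta)/2$. Integrating the ODE and using $\ln y\le1+ye^{-2}$, we obtain
\[
\rho=\frac65-\frac\delta5+\frac3{20}\ln\frac3{8\delta}
\quad\text{and}\quad
\rho\delta\le1.35\,\delta+\frac9{160}e^{-2}\le1.35z-1.004 .
\]
Write $q=1/z$, and note that $z\le\frac{15}8-\frac{27}{32}q$ on $[3/4,9/8]$. It
follows that
\begin{align*}
7\mathscr M\omega^2&\le\tfrac{15}4q^2+2q+z+\tfrac{15}8
+5(1.35-1.004q)\bigl(1+\tfrac{15}{16}q\bigr)\\
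&\le10.5+2.465q-0.956q^2<12.09<7C .
\end{align*}

It remains to join the two pieces. We have $\omega^2(\xi,a)=\frac37\xi^2/a^2$, and
$(1-\Phi(\xi))/\xi^2$ is increasing. Hence, $\omega^2(\xi,a)\ge\omega^1(\xi,a)$ for
$\xi\le a$, with equality at $\xi=a$. Let $\chi(\rho)$ increase linearly from $0$
at $a$ to $1$ at $a+\varepsilon$, and set
$\omega=(1-\chi)\omega^1+\chi\omega^2\ge-\varepsilon$. The additional terms in the
two conditions (\ref{super}) are $-\rho\dot\chi(\omega^2-\omega^1)$ and
$\dot\chi(\omega^2-\omega^1)(\rho,\rho)$. Both are bounded above uniformly in
$\varepsilon$, and both vanish unless $a<\rho<a+\varepsilon$. For a bounded
stopping time $\tau$, their contribution to It\^o's formula is at most
\[
K\EXP_{t,0,0}\int_t^\tau\one_{\{a<S_u/\sqrt u<a+\varepsilon\}}
\bigl(u^{-1/2}\di u+\di S_u\bigr),
\]
which tends to $0$ as $\varepsilon\downarrow0$ by dominated convergence.
Therefore, $C_1\le1.7295$.
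\epf

\end{document}
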